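\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Oq}{O_q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
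\newcommand{\cG}{\mathcal G}
\newcommand{\bW}{\overline W}
\newcommand{\init}{\operatorname{in}}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A centraliser theorem for the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the elements of the $q$-Onsager algebra whose centraliser is
commutative, for transcendental $q$ in characteristic zero.  Every element
has this property, except for the polynomials in an image of a standard
generator under the Lusztig automorphisms.  Thus every other element lies in
a unique maximal commutative subalgebra.  We also show that any two
non-commuting elements generate a subalgebra of infinite Gelfand--Kirillov
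dimension, and that every injective endomorphism of the $q$-Onsager algebra
is an automorphism.  The proofs combine a reduction to semistable initial
forms, the Duistermaat--van der Kallen theorem, and a divisibility argument
in division algebras at roots of unity.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

From its origin in the Ising model, the Onsager algebra has served as a
source of commuting operators \cite{Onsager,DolanGrady}.  The same is true
of the $q$-Onsager algebra $\Oq$, which has two generators $W_0,W_1$ and
arose in algebraic combinatorics \cite{Terwilliger2001} and in integrable
models with boundaries \cite{Baseilhac2005}.  The reflection equation
produces infinite commuting families in $\Oq$, and these give the conserved
quantities of the open XXZ chain \cite{BaseilhacKoizumi}.  See
\cite{BaseilhacGainutdinov} for a recent account.

This leads to the question of what commutes with a given element of $\Oq$.
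Terwilliger raised it for several elements and subalgebras built from the
alternating generators
\cite[Conjectures~16.7 and~16.8]{TerwilligerACE},
\cite[Problems~13.6 and~13.7]{TerwilligerCompact}.  Zhu recently proved the
two conjectures \cite{Zhu}.  He computed the centraliser of
$qW_0W_1-q^{-1}W_1W_0$, and showed that each of the four alternating
families generates a maximal commutative subalgebra.  His arguments rest on
explicit commutation relations for these particular elements.  Here we
consider an arbitrary element.

There are two classical models.  The centraliser of a non-scalar element is
commutative in the first Weyl algebra \cite{Amitsur,Dixmier} and in a free
algebra \cite{Bergman}.  In both cases it has transcendence degree one, and
the proofs exploit this.  In $\Oq$ a centraliser can have infinite
transcendence degree, and the centraliser of $W_0$ is not commutative.  Our
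main theorem says that $W_0$ is the only source of such examples.

In this paper $\F$ is a field of characteristic zero and $q\in\F$ is
transcendental over $\Q$.  Let $T$ be the Lusztig automorphism of $\Oq$
found by Baseilhac and Kolb \cite{BaseilhacKolb}, let $\sigma$ be the
automorphism exchanging $W_0$ and $W_1$, and let $\Gamma$ be the group that
they generate.  We call an element of $\Oq$ \textbf{exceptional} if it lies
in $\F[\gamma(W_0)]$ for some $\gamma\in\Gamma$.

\begin{theorem}
\label{thm:main}
The centraliser of $H\in\Oq$ is commutative if and only if $H$ is not
exceptional.  In particular, a non-exceptional element lies in exactly one
maximal commutative subalgebra of $\Oq$, namely its centraliser.
\end{theorem}

If $H$ is regarded as a Hamiltonian, the theorem says that its conserved
quantities in $\Oq$ automatically commute with one another.  No
integrability assumption is made.  For example, the theorem applies to every
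$H$ whose image in the abelianisation of $\Oq$ involves both generators, and
to every non-zero $H$ in the commutator ideal.

We prove Theorem~\ref{thm:main} in three stages.  First, we move a
non-exceptional element by $\Gamma$ until one of its initial forms is
semistable, meaning that a certain Newton polygon contains the origin.
Secondly, we map $\Oq$ to quantum tori of growing rank and specialise $q$ to
a root of unity of large prime order $\ell$.  Semistability gives a non-zero
constant term, and this bounds the eigenvalue multiplicities of $H$
independently of the rank.  Hence the specialised centraliser satisfies a
polynomial identity.  Thirdly, it then acts through division algebras whose
degrees are powers of $\ell$.  Comparing these with modules of dimension
less than $\ell$ forces commutativity.

The third stage applies to other subalgebras.  It gives a counterpart of
Cohn's theorem that two non-commuting elements of a free algebra generate a
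free subalgebra \cite{Cohn}.

\begin{theorem}
\label{thm:growth}
Any two non-commuting elements of $\Oq$ generate a subalgebra of infinite
Gelfand--Kirillov dimension.
\end{theorem}

Thus $\Oq$ contains no quantum plane, Weyl algebra or Askey--Wilson algebra.
This cannot be read off from its associated graded algebra
$U_q^+(\widehat{\mathfrak{sl}}_2)$, in which neighbouring real root vectors
generate quantum planes.

Theorem~\ref{thm:main} describes the exceptional elements by a property that
is preserved by embeddings.  From this we deduce the analogue for $\Oq$ of
the statement proposed by Dixmier for the Weyl algebra \cite{Dixmier}.

\begin{corollary}
\label{cor:dixmier}
Every injective algebra endomorphism of $\Oq$ is an automorphism.
\end{corollary}

Several ideas below have earlier sources.  Lowering a weighted degree by
automorphisms follows Dixmier \cite{Dixmier}.  Division algebras of prime
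degree were applied to centralisers in free algebras by Belov-Kanel,
Razavinia and Zhang \cite{BRZ}, and in the Weyl algebra by Bitoun and
Desrochers \cite{BitounDesrochers}.  In our setting the degree is $\ell^N$
with $N$ unbounded, which makes the second and third stages necessary.  The
maps to quantum tori come from lattice models
\cite{BazhanovStroganov,Pugay,EnriquezFeigin}.

We do not find generators for the commutative centralisers.  Our hypothesis
on $q$ is also stronger than that of \cite{Zhu}, where $q$ is only assumed
not to be a root of unity; see Remark~\ref{rem:algebraic}.

Section~\ref{sec:prelim} introduces the initial forms and treats the
centraliser of $W_0$.  Section~\ref{sec:semistable} contains the reduction
to semistable forms, and Section~\ref{sec:constant} shows that such forms
have a power with non-zero constant term.  We obtain polynomial identities
at roots of unity in Section~\ref{sec:roots} and draw their consequences in
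Section~\ref{sec:bounded}.  The three results above are proved in
Section~\ref{sec:proofs}.

\section{The \texorpdfstring{$q$}{q}-Onsager algebra and its initial forms}
\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$, $[n]_q=(q^n-q^{-n})/(q-q^{-1})$ and
$[X,Y]=XY-YX$.

\subsection{The Lusztig automorphism}

\begin{definition}
The \textbf{$q$-Onsager algebra} $\Oq$ has generators $W_0,W_1$ over $\F$
and, for $\{i,j\}=\{0,1\}$, the relations
\[
 W_i^3W_j-[3]_qW_i^2W_jW_i+[3]_qW_iW_jW_i^2-W_jW_i^3
 =(q^2-q^{-2})^2[W_j,W_i].
\]
\end{definition}

For commuting variables $L,R$ and $r\geqslant1$, put
\begin{align*}
 p_r(L,R)&=L^2-(q^{2r}+q^{-2r})LR+R^2+(q^{2r}-q^{-2r})^2,\\
 \vartheta(L,R)&=1+\frac{(L-R)(qL-q^{-1}R)}{(q-q^{-1})(q^2-q^{-2})}.
\end{align*}
If $L,R$ are left and right multiplication by $W_0$, the relation with $i=0$
reads
\begin{equation}
\label{eq:DG}
 (L-R)\,p_1(L,R)\,W_1=0.
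\end{equation}
The \textbf{Lusztig automorphism} \cite{BaseilhacKolb,TerwilligerLusztig}
is given by
\[
 T(W_0)=W_0,\qquad T(W_1)=\vartheta(L,R)W_1,\qquad
 T^{-1}(W_1)=\vartheta(R,L)W_1.
\]

\begin{lemma}
\label{lem:eigen}
Let $z$ be an indeterminate and $j\in\Z$.  Substitute
$L=q^{2j}z+q^{-2j}z^{-1}$ and $R=z+z^{-1}$.  Then $(L-R)p_1(L,R)=0$ if and
only if $|j|\leqslant1$.  In that case $\vartheta(L,R)=q^{2j^2}z^{2j}$.
\end{lemma}

\begin{proof}
The coefficient of $z^3$ in $(L-R)p_1(L,R)$ is
$(q^{2j}-1)(q^{2j}-q^2)(q^{2j}-q^{-2})$.  The assertions for $j=0,\pm1$
follow by substitution.
\end{proof}

\begin{lemma}
\label{lem:commutator}
A non-zero commutator in $\Oq$ is not exceptional.
\end{lemma}

\begin{proof}
The abelianisation of $\Oq$ is the polynomial ring in $W_0,W_1$, and $T$
acts trivially on it.  Hence a non-zero exceptional element has non-zero
image there.
\end{proof}

\subsection{Weights and initial forms}

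Let $\cU$ be the quantum loop algebra of $\mathfrak{sl}_2$.  It has
generators $K^{\pm1},E_0,E_1,F_0,F_1$.  With $K_0=K$ and $K_1=K^{-1}$, its
relations are
\[
 K_iE_i=q^2E_iK_i,\qquad K_iF_i=q^{-2}F_iK_i,\qquad
 [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},
\]
together with the cubic $q$-Serre relations for $E_0,E_1$ and for $F_0,F_1$.
Its coproduct is
\[
 K\mapsto K\otimes K,\qquad
 E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad
 F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i.
\]
We give $E_0,E_1,F_0,F_1,K$ the bidegrees $(1,0)$, $(0,1)$, $(-1,0)$,
$(0,-1)$, $(0,0)$.  Write $A=E_0$ and $B=E_1$, and let
$U=\bigoplus U_{a,b}$ be the subalgebra that they generate.  It is presented
by the $q$-Serre relations.  Elements of $U_{a,b}$ have \textbf{difference}
$d=a-b$.  The Borel subalgebra $\BB=\bigoplus_{k\in\Z}UK^k$ is a domain.

By \cite[Propositions~1.1 and~1.13]{ItoTerwilliger}, after rescaling $E_0$
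and $F_0$, there is a homomorphism $\Oq\to\cU$ such that
\begin{equation}
\label{eq:embedding}
\begin{aligned}
 W_0&\longmapsto E_0-q^{-1}(q-q^{-1})^2F_1K^{-1}+K+K^{-1},\\
 W_1&\longmapsto E_1-q^{-1}(q-q^{-1})^2F_0K+K+K^{-1}.
\end{aligned}
\end{equation}
The reference works over $\CC$, but the identities involved have
coefficients in $\Q(q)$.

A \textbf{weight} is a pair $\omega=(\omega_0,\omega_1)\in\N^2$ with
$\omega_1>0$.  It is \textbf{positive} if also $\omega_0>0$.  It grades
$\cU$ by giving bidegree $(a,b)$ the degree $\omega_0a+\omega_1b$.  For
$X\in\Oq$, let $\init_\omega X$ be the highest homogeneous component of the
image of $X$, and let $\deg_\omega X$ be its degree.  We call
$\init_\omega X$ an \textbf{initial form} of $X$.  For $\omega=(0,1)$ we
write $\init_*$ and $\deg_*$.  Thus $\init_\omega W_1=B$ for all $\omega$,
and $\init_\omega W_0=A$ for positive $\omega$, whereas
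\[
 \init_*W_0=\bW:=A+K+K^{-1}.
\]

Fix a set $\mathscr W$ of words in two letters such that the $w(A,B)$ with
$w\in\mathscr W$ form a basis of $U$.  For a word of bidegree $(a,b)$, put
$\omega(w)=\omega_0a+\omega_1b$.  The next lemma is a weighted form of
\cite[Theorem~2.1]{ItoTerwilliger}.

\begin{lemma}
\label{lem:basis}
The elements $w(W_0,W_1)$ with $w\in\mathscr W$ form a basis of $\Oq$.  If
$X=\sum c_w\,w(W_0,W_1)$ is non-zero, then
\[
 \deg_\omega X=\max\{\omega(w)\mid c_w\neq0\},\qquad
 \init_\omega X=\sum_{\omega(w)=\deg_\omega X}c_w\,w(\init_\omega W_0,B).
\]
\end{lemma}

\begin{proof}
The relations of $\Oq$ differ from the $q$-Serre relations by shorter words.
Hence the stated elements span, by induction on length.  It remains to see
that the last sum is non-zero when taken over the words with $c_w\neq0$ and
$\omega(w)$ maximal.  For positive $\omega$ this holds by the choice of
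$\mathscr W$.  For $\omega_0=0$, its component of largest first degree is
again a non-trivial combination of the $w(A,B)$.
\end{proof}

In particular, initial forms lie in the domain $\BB$.  So $\Oq$ is a domain
and $\init_\omega$ is multiplicative.  Also $\deg_*X$ is the least possible
degree in $W_1$ of an expression for $X$.  Therefore $\deg_*T(X)=\deg_*X$,
and $\deg_*X=0$ if and only if $X\in\F[W_0]$.

\subsection{The \texorpdfstring{$q$}{q}-shuffle algebra}

Let $\mathbb V$ have as basis the words in $x,y$, and let $d(w)$ be the
number of letters $x$ in $w$ minus the number of letters $y$.  The
\textbf{heights} of $w$ are the values of $d$ on its prefixes.  The
$q$-shuffle product $u\star v$ of two words is the sum of their shuffles,
with a factor $q^{2d(u_i)d(v_j)}$ whenever a letter $v_j$ is placed before a
letter $u_i$.  The assignment $A\mapsto x$, $B\mapsto y$ embeds $U$ in
$(\mathbb V,\star)$ \cite{Rosso}, and we identify $U$ with its image.

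Reversal of words is an antiautomorphism.  Deconcatenation
$\nabla(w)=\sum_{w=w'w''}w'\otimes w''$ is an algebra homomorphism to the
twisted tensor product, in which
$(1\otimes v)(u\otimes1)=q^{2d(u)d(v)}u\otimes v$.  It maps $U$ to
$U\otimes U$.

A word $w$ is \textbf{Catalan} if $d(w)=0$ and all its heights are
non-negative.  Let
\[
 C_n=\sum_w[1+h_0]_q[1+h_1]_q\cdots[1+h_{2n}]_q\,w,
\]
where $w$ runs over the Catalan words of length $2n$ and $h_0,\ldots,h_{2n}$
are the heights of $w$.  We use the following results of Damiani
\cite{Damiani} and Terwilliger \cite[Sections~1 and~2]{TerwilligerCatalan}.
The $C_n$ lie in $U$ and commute.  The algebra $U$ has a basis of products
\begin{equation}
\label{eq:PBW}
 \mathbf a\star\mathbf c\star\mathbf b,
\end{equation}
where $\mathbf a$, $\mathbf c$, $\mathbf b$ are ordered monomials in the
$xC_n$ $(n\geqslant0)$, the $C_n$ $(n\geqslant1)$ and the $C_ny$
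$(n\geqslant0)$, respectively.  Here $xC_n$ and $C_ny$ are concatenations.
For $n\geqslant1$,
\begin{equation}
\label{eq:Catalan}
 C_n=\frac{q^2\,x\star(C_{n-1}y)-(C_{n-1}y)\star x}{q-q^{-1}},\qquad
 C_ny=\frac{(xy)\star(C_{n-1}y)-(C_{n-1}y)\star(xy)}{q-q^{-1}}.
\end{equation}

\subsection{The centraliser of a generator}

\begin{proposition}
\label{prop:W0}
The centraliser of $W_0$ in $\Oq$ is not commutative.
\end{proposition}

\begin{proof}
There are no $q$-Serre relations in bidegrees $(2,1)$ and $(2,2)$.  By
counting dimensions, the words $g=xyx$ and $g'=yxxy$ lie in $U$.  The
products
\[
 x\star g=(1+q^2)(xxyx+xyxx),\qquad
 x\star g'=xyxxy+[3]_q\,yxxxy+yxxyx
\]
are fixed by reversal, so $g$ and $g'$ commute with $A$.  They do not
commute with each other: the word $xyyxxyx$ has coefficient $1+q^2$ in
$g\star g'$ and $1+q^{-2}$ in $g'\star g$.

Write $g$ as a homogeneous polynomial in $A,B$, replace $A,B$ by $W_0,W_1$,
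and apply $p_1(L,R)p_2(L,R)$.  Call the result $X$, and obtain $X'$ from
$g'$ in the same way.  The higher $q$-Dolan--Grady relations state that
$(L-R)p_1\cdots p_r$ kills every word containing $W_1$ at most $r$ times
\cite[Section~4]{TerwilligerLusztig}.  Hence $X$ and $X'$ commute with
$W_0$.  Their initial forms for $\omega=(1,1)$ are $cA^4g$ and $cA^4g'$,
where $c=(q-q^{-1})^2(q^2-q^{-2})^2$.  These do not commute, so
$[X,X']\neq0$.
\end{proof}

\section{Semistable initial forms}
\label{sec:semistable}

\begin{definition}
Write $0\neq f\in\BB$ as $\sum f_{d,k}K^k$, where $f_{d,k}\in U$ has
difference $d$.  The \textbf{polygon} $\Pi(f)\subseteq\R^2$ is the convex
hull of the points $(d,k)$ with $f_{d,k}\neq0$.  We call $f$
\textbf{semistable} if $(0,0)\in\Pi(f)$.
\end{definition}

For $b\in\N$, let $\cG_b$ be the span of the $w(\bW,B)$, where
$w\in\mathscr W$ contains the second letter exactly $b$ times.  By
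Lemma~\ref{lem:basis}, its non-zero elements are the forms $\init_*X$ with
$\deg_*X=b$.  Thus $\cG_b$ is stable under left and right multiplication by
$\bW$.  In this section we denote these two operators by $L$ and $R$.

For $0\neq f\in\cG_b$, let $d_+(f)$ be the largest difference of a word
$w\in\mathscr W$ occurring in $f$, and put $d_+(0)=-\infty$.  Each factor
$\bW$ contributes $(1,0)$ or $(0,\pm1)$ to $(d,k)$.  Hence
\begin{equation}
\label{eq:apex}
 (d_+(f),0)\in\Pi(f)\subseteq\{(d,k)\mid d+|k|\leqslant d_+(f)\}.
\end{equation}
For $0\neq X\in\Oq$, put $d_+(X)=d_+(\init_*X)$.  Then
\begin{equation}
\label{eq:dplus}
 d_+(XY)=d_+(X)+d_+(Y),\qquad d_+(X)\geqslant-\deg_*X.
\end{equation}

We first determine how $T$ changes the polygon of $\init_*X$.

\begin{lemma}
\label{lem:shear}
For $0\neq X\in\Oq$, define $\varphi_X:\R\to\R$ by
\[
 \varphi_X\bigl(\pm(\lambda-1)\bigr)
 =\max\{\lambda d\pm k\mid(d,k)\in\Pi(\init_*X)\}
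 \qquad(\lambda\leqslant1).
\]
Then $\varphi_{T(X)}(s)=\varphi_X(s+2)$ for all $s\in\R$.
\end{lemma}

\begin{proof}
By \eqref{eq:apex}, both signs give $\varphi_X(0)=d_+(X)$, so the definition
is consistent.  Adjoin $\F(K)$ to $\BB$ and complete with respect to the
first degree.  The element
\[
 \psi=\sum_{n\geqslant0}A^n\prod_{i=1}^n
 \bigl((1-q^{2i})K+(1-q^{-2i})K^{-1}\bigr)^{-1}
\]
is invertible and satisfies $\bW\psi=\psi(K+K^{-1})$.  For $f\in\cG_b$,
write
\[
 \psi^{-1}f\psi=\sum_jf_j,\qquad f_j\in U_{b+j,b}\,\F(K).
\]
On $f_j$, the operators $L$ and $R$ become right multiplication by
$q^{2j}K+q^{-2j}K^{-1}$ and by $K+K^{-1}$.  The highest component of
\eqref{eq:DG} is $(L-R)p_1(L,R)B=0$.  So $B_j=0$ for $|j|>1$ by
Lemma~\ref{lem:eigen}, and consequently $f_j=0$ for $|j|>b$.

Let $\deg^\pm f_j$ be the largest degree in $K^{\pm1}$ of the rational
coefficients of $f_j$, with $\deg^\pm0=-\infty$.  Put
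$e_j^\pm=j+\deg^\pm f_j$.  For $\lambda<1$, the function
$\sum g_j\mapsto\sup_j(\lambda j+\deg^\pm g_j)$ is subadditive on products,
and is at most $\lambda-1<0$ on $\psi-1$ and on $\psi^{-1}-1$.  It is
therefore unchanged by conjugation by $\psi$, so that
\begin{equation}
\label{eq:support}
 \max_{\Pi(f)}(\lambda d\pm k)=\max_j\bigl(e_j^\pm+(\lambda-1)j\bigr).
\end{equation}
By continuity this holds for $\lambda=1$ as well.  Thus
\begin{equation}
\label{eq:two-max}
 \max_je_j^+=d_+(f)=\max_je_j^-.
\end{equation}

We claim that $e_j^+=e_{-j}^-$ for $|j|\leqslant b$.  Consider
\[
 f^{(n)}=\prod_{|i|\leqslant b,\ i\neq j}(L-q^{2i}R)^n\,f\in\cG_b.
\]
The operator $L-q^{2i}R$ multiplies $f_h$ by
$(q^{2h}-q^{2i})K+(q^{-2h}-q^{2i})K^{-1}$.  The degree of this factor in
$K^{\pm1}$ is $1$ if $h\neq\pm i$, and is at most $-1$ if $h=\pm i$.  Apply
\eqref{eq:two-max} to $f^{(n)}$.  As $n\to\infty$, the number
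$d_+(f^{(n)})-2bn$ tends to $e_j^+$ by the first equality and to $e_{-j}^-$
by the second.  This proves the claim.  For $f=\init_*X$, equation
\eqref{eq:support} now gives
\[
 \varphi_X(s)=\max_j(e_j^++sj)\qquad(s\in\R).
\]

Finally, $\sum g_j\mapsto\sum q^{2j^2}g_jK^{2j}$ is an algebra automorphism
fixing $K$.  By Lemma~\ref{lem:eigen}, it sends $\psi^{-1}B\psi$ to
$\psi^{-1}(\init_*T(W_1))\psi$.  Hence it sends $\psi^{-1}(\init_*X)\psi$ to
$\psi^{-1}(\init_*T(X))\psi$.  So $T$ replaces $e_j^+$ by $e_j^++2j$, as
required.
\end{proof}

\begin{proposition}
\label{prop:vertex}
If $d_+(T^n(X))\geqslant0$ for all $n\in\Z$, then $\init_*X$ is semistable.
\end{proposition}

\begin{proof}
For $|s|\leqslant1$, equation \eqref{eq:apex} gives
$\varphi_{T^n(X)}(s)\geqslant(1-|s|)\,d_+(T^n(X))\geqslant0$.  By
Lemma~\ref{lem:shear}, $\varphi_X\geqslant0$ on all of $\R$.  If the origin
were outside $\Pi(\init_*X)$, some form $\lambda d\pm k$ would be negative
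on this polygon.  We have just excluded $\lambda\leqslant1$, and
\eqref{eq:apex} excludes $\lambda>1$.
\end{proof}

\begin{definition}
\label{def:reduced}
An element $X\in\Oq\setminus\F[W_0]$ is \textbf{reduced} if at least one of
the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\init_\omega X$ is semistable for some positive weight $\omega$;
\item $d_+(T^n(X))>0$ for all $n\in\Z$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:reduction}
If $X$ is not exceptional, then $\gamma(X)$ is reduced for some
$\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
Choose $X$ in its orbit so that $\deg_*X$ is minimal.  If (b) fails, we may
apply a power of $T$ and assume that $d_+(X)\leqslant0$.  For
$0\leqslant\theta\leqslant1$, put
\[
 \delta(\theta)=\max\bigl(\theta a+(1-\theta)b\bigr),
\]
where $(a,b)$ runs over the bidegrees of the basis words occurring in $X$.
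This function is convex and piecewise linear, with rational break points.
Its right derivative at $0$ is $d_+(X)\leqslant0$, and
\[
 \delta(1)\geqslant\deg_*\sigma(X)\geqslant\deg_*X=\delta(0).
\]
Hence it attains its minimum at a rational point $\theta\in(0,1)$.  Among
the words giving the maximum at $\theta$, one has slope $a-b\leqslant0$ and
one has slope $a-b\geqslant0$.  By Lemma~\ref{lem:basis}, condition (a)
holds for $\omega$ proportional to $(\theta,1-\theta)$.
\end{proof}

\section{Constant terms}
\label{sec:constant}

By a \textbf{quantum torus} we mean a Laurent polynomial algebra whose
variables commute up to integer powers of $q$, with central coefficients in
a commutative domain containing $\F$.  We write $\ct$ for the constant term.
The Newton polytope of an element is the convex hull of the exponents of its
monomials.

\subsection{The Duistermaat--van der Kallen theorem}

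Duistermaat and van der Kallen proved that if the Newton polytope of a
complex Laurent polynomial $f$ in commuting variables contains the origin,
then $\ct(f^n)\neq0$ for some $n\geqslant1$ \cite{DvdK}.

\begin{lemma}
\label{lem:DvdK}
The same statement holds for an element $f$ of a quantum torus.
\end{lemma}

\begin{proof}
Write $f=\sum c_{\mathbf d}z^{\mathbf d}$.  The coefficients lie in a
finitely generated extension of $\Q(q)$.  Since $q$ is transcendental, the
algebraic closure of this field has a $\Q$-valued valuation $\nu$ that is
trivial on $\Q$ and satisfies $\nu(q-1)>0$.

Take a rational supporting hyperplane of the lower convex hull of the points
$(\mathbf d,\nu(c_{\mathbf d}))$, at the point above the origin.  After
rescaling $f$ and the variables, we may assume that this hyperplane is
$\nu=0$.  Then all $\nu(c_{\mathbf d})$ are non-negative, and the origin is
in the convex hull of the $\mathbf d$ with $\nu(c_{\mathbf d})=0$.  The
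reduction of $f$ is a commutative Laurent polynomial over a field of
characteristic zero.  By \cite{DvdK}, one of its powers has non-zero
constant term, and hence so does that power of $f$.
\end{proof}

\subsection{Constant terms of semistable elements}

Consider the quantum torus over $\F[a_1,b_1,\ldots,a_r,b_r]$ with variables
$t_1,\ldots,t_r,K$, where $t_jt_i=q^2t_it_j$ for $i<j$ and $Kt_i=q^2t_iK$.
There is a homomorphism $\chi_r$ from $\BB$ to this torus such that
\begin{equation}
\label{eq:chi}
 \chi_r(A)=\sum_{i=1}^ra_it_i,\qquad
 \chi_r(B)=\sum_{i=1}^rb_it_i^{-1},\qquad \chi_r(K)=K.
\end{equation}
Indeed, $\chi_1$ exists because commuting elements satisfy the $q$-Serre
relations, and on $U$ we have $\chi_{r+r'}=(\chi_r\otimes\chi_{r'})\nabla$.

Put $m_i=a_ib_i$.  For $f\in\BB$, the constant term of $\chi_r(f)$ is a
polynomial in $m_1,\ldots,m_r$.  Setting $a_i=b_i=0$ for any one index $i$
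turns $\chi_r$ into $\chi_{r-1}$ in the remaining variables.  These
polynomials therefore define a quasisymmetric function $\tau(f)$, that is, a
linear combination of the series
\[
 \mathsf M_{k_1,\ldots,k_p}
 =\sum_{i_1<\cdots<i_p}m_{i_1}^{k_1}\cdots m_{i_p}^{k_p}
 \qquad(p\geqslant0,\ k_j\geqslant1).
\]

Call $t_1^{d_1}\cdots t_r^{d_r}$ \textbf{low} if all the partial sums
$d_1+\cdots+d_i$ are non-positive.  For $g\in U$, let $\chi_r^-(g)$ be the
sum of the terms of $\chi_r(g)$ with low monomials.

\begin{lemma}
\label{lem:low}
For each $n\in\N$, the map $\chi_r^-$ is injective on $U_{n,n}$ for all
large $r$.
\end{lemma}

\begin{proof}
The kernels decrease with $r$, so it suffices to show that their
intersection is zero.  We use induction on $n$, the case $n=0$ being clear.
Let $g\in U_{n,n}$ be killed by every $\chi_r^-$, and take $r$ large.

For $0<i<n$, consider the part of $\chi_{2r}^-(g)$ of degree $i$ in
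$a_1,\ldots,a_r$ and of degree $i$ in $b_1,\ldots,b_r$.  It is the image
under $\chi_r^-\otimes\chi_r^-$ of the component of $\nabla g$ in
$U_{i,i}\otimes U_{n-i,n-i}$.  By induction this component vanishes.  So no
word in $g$ has height zero at an interior point.

Next let $y\otimes g'\otimes x$ be the component of
$(\nabla\otimes1)\nabla g$ in $U_{0,1}\otimes U_{n-1,n-1}\otimes U_{1,0}$.
A low monomial in $t_2,\ldots,t_{r+1}$ of total degree zero remains low when
placed between $t_1^{-1}$ and $t_{r+2}$.  Hence $\chi_{r+2}^-(g)=0$ implies
$\chi_r^-(g')=0$, and so $g'=0$.  Thus no word in $g$ begins with $y$ and
ends with $x$.  It follows that every word in $g$ is Catalan.

Write $g=\sum c_{\mathbf{acb}}\,\mathbf a\star\mathbf c\star\mathbf b$ in
the basis \eqref{eq:PBW}.  In each term, $\mathbf a$ and $\mathbf b$ have
equally many factors.  Let $p$ be the largest such number.  Grade
$U\otimes U$ by the difference of the first factor.  The lowest components
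of $\nabla(xC_i)$, $\nabla(C_i)$ and $\nabla(C_iy)$ are
\begin{equation}
\label{eq:lowest}
 1\otimes xC_i,\qquad \sum_{j=0}^iC_j\otimes C_{i-j},\qquad C_iy\otimes1,
\end{equation}
of degrees $0$, $0$ and $-1$.  In the component of $\nabla g$ of degree
$-p$, keep the terms whose second factor is a basis element $\mathbf a$.
Their sum is
\[
 q^{-2p^2}\sum c_{\mathbf{acb}}\,(\mathbf c\star\mathbf b)\otimes\mathbf a,
\]
taken over the terms in which $\mathbf b$ has $p$ factors.  If $p>0$, this
non-zero sum shows that a word in $g$ has a negative height, which is
impossible.  So $g$ is a polynomial in $C_1,\ldots,C_n$.

All monomials in $\chi_r(C_i)$ have non-negative partial sums, and $\ct$ is
multiplicative on the span of such monomials.  By \eqref{eq:Catalan},
$\chi_1(C_1)=qm_1$ and $\chi_1(C_i)=0$ for $i\geqslant2$.  By
\eqref{eq:lowest}, $\ct\chi_r(C_i)$ is therefore $q^i$ times the $i$th
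elementary symmetric polynomial in $m_1,\ldots,m_r$.  For $r\geqslant n$,
the first $n$ of these are algebraically independent.  Since
$\ct\chi_r(g)=0$, we obtain $g=0$.
\end{proof}

\begin{proposition}
\label{prop:tau}
If $f\in\BB$ is semistable, then $\tau(f^n)\neq0$ for some $n\geqslant1$.
\end{proposition}

\begin{proof}
We first show that if $0\neq g\in U_{p,p}$, then the Newton polytope of
$\chi_r(g)$ contains the origin for large $r$.  By Lemma~\ref{lem:low},
there is $r_0$ such that $\chi_{r_0}(g)$ contains a low monomial.  Using the
symmetry $A\leftrightarrow B$, $a_i\leftrightarrow b_i$,
$t_i\mapsto t_i^{-1}$, we may assume that it also contains a monomial whose
partial sums are all non-negative.

Let $r\geqslant r_0^2$ and $\theta\in\R^r$.  By the Erd\H os--Szekeres
theorem, $\theta$ has a monotone subsequence
$\theta'_1,\ldots,\theta'_{r_0}$.  Both monomials above occur in $\chi_r(g)$
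in the corresponding variables.  Their exponents satisfy
\[
 \sum_{i=1}^{r_0}\theta'_id_i
 =\sum_{i=1}^{r_0-1}(\theta'_i-\theta'_{i+1})(d_1+\cdots+d_i),
\]
and this is non-negative for one of the two.  Thus no linear form is
negative on the whole Newton polytope, as required.

Now decompose $f$ into its non-zero components in the spaces $U_{a,b}K^k$.
Since $(0,0)\in\Pi(f)$, some non-empty product of these components, with
repetitions allowed, is a non-zero element $g$ of some $U_{p,p}$.  The
images of different components under $\chi_r$ cannot cancel, because they
have different degrees in the $a_i$, the $b_i$ or $K$.  So the Newton
polytope of $\chi_r(g)$ lies in a positive multiple of that of $\chi_r(f)$.
The latter therefore contains the origin, and Lemma~\ref{lem:DvdK} applies.
\end{proof}

\subsection{Evaluation modules}

Let $\cT$ be the quantum torus over $\F[u^{\pm1},v^{\pm1},\mu^{\pm1}]$ with
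variables $\xi,\kappa$ and $\kappa\xi=q^2\xi\kappa$.  The elements
\[
 e=\xi(\mu-q\kappa),\qquad e'=(\mu-q^{-1}\kappa^{-1})\xi^{-1}
\]
satisfy $[e,e']=\mu(q-q^{-1})(\kappa-\kappa^{-1})$.  The evaluation map to
$U_q(\mathfrak{sl}_2)$ thus gives a homomorphism $\cU\to\cT$ with
\[
 K\mapsto\kappa,\quad E_0\mapsto ue,\quad E_1\mapsto ve',\quad
 F_0\mapsto\frac{e'}{u\mu(q-q^{-1})^2},\quad
 F_1\mapsto\frac{e}{v\mu(q-q^{-1})^2}.
\]
Through the coproduct we obtain $\pi_N:\cU\to\cT_N:=\cT^{\otimes N}$.  We
index the variables and parameters by $1\leqslant i\leqslant N$, and also
write $K$ for $\kappa_1\cdots\kappa_N$.  An element of bidegree $(a,b)$ is
sent to an element of degree $a$ in the $u_i$ and $b$ in the $v_i$.

On $\BB$, the map $\pi_N$ is given by \eqref{eq:chi} with $r=2N$ and
\begin{equation}
\label{eq:dictionary}
 t_{2i-1}=\kappa_1\cdots\kappa_{i-1}\xi_i,\quad
 t_{2i}=t_{2i-1}\kappa_i,\quad
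 m_{2i-1}=u_iv_i\mu_i^2,\quad m_{2i}=u_iv_i.
\end{equation}
The exponents of $t_1,\ldots,t_{2N}$ form a basis of the exponent lattice of
$\cT_N$, and $K$ involves all of them.  On the other hand, each monomial
arising from a fixed element of $U$ involves a bounded number of them.
Hence, for $f\in\BB$ and all large $N$,
\begin{equation}
\label{eq:stable}
 \ct\pi_N(f)=\tau(f)(m_1,\ldots,m_{2N}).
\end{equation}

Let $\xi,\kappa$ act on vectors $\mathsf v_h$ $(h\in\Z)$ by
$\xi\mathsf v_h=\mathsf v_{h+2}$ and $\kappa\mathsf v_h=q^h\mathsf v_h$.  If
$\mu=q^k$ with $k\geqslant1$ and $u,v\in\F^\times$, then
$\mathsf v_{1-k},\mathsf v_{3-k},\ldots,\mathsf v_{k-1}$ span a
$\cU$-submodule of dimension $k$.  For $k=1$ it is the trivial module.  A
\textbf{standard module} is a finite tensor product of such modules.  We
call an element of $\cU$ \textbf{nil} if it acts nilpotently on every
standard module.

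\begin{corollary}
\label{cor:not-nil}
A semistable element of $\BB$ is not nil.
\end{corollary}

\begin{proof}
Let $f$ be semistable.  By Proposition~\ref{prop:tau} and
\eqref{eq:stable}, $\ct\pi_N(f^n)\neq0$ for some $n$ and $N$.  On the module
of dimension $k$, the trace of $\kappa^j$ is $k$ if $j=0$, and is
$(\mu^j-\mu^{-j})/(q^j-q^{-j})$ otherwise.  So the trace of $f^n$ on a
standard module with $N$ factors is a polynomial in the $k_i$ and in
$\mu_i^{\pm1},u_i^{\pm1},v_i^{\pm1}$.  The coefficient of $k_1\cdots k_N$ in
it is $\ct\pi_N(f^n)$.  The points $(k,q^k)$ with $k\geqslant1$ are Zariski
dense in the plane, so this trace is non-zero on some standard module.
\end{proof}

\section{Specialisation to roots of unity}
\label{sec:roots}

A \textbf{coefficient ring} for a finite set $S\subseteq\Oq$ is a finitely
generated $\Q$-subalgebra $\Lambda\subseteq\F$ containing $q^{\pm1}$,
$(q-q^{-1})^{-1}$ and the coordinates of the elements of $S$ in the basis of
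Lemma~\ref{lem:basis}.  Let $\ell$ be an odd prime.  A
\textbf{specialisation of order $\ell$} is a homomorphism $\Lambda\to\CC$
sending $q$ to a primitive $\ell$th root of unity $\zeta$.  Since $q$ is
transcendental, Chevalley's theorem provides such specialisations for all
large $\ell$.

Fix a specialisation, and let $\cT_N^\zeta$ be the complex algebra defined
like $\cT_N$, with $\zeta$ in place of $q$.  It is a domain with centre
\[
 \mathcal Z_N=\CC[u_i^{\pm1},v_i^{\pm1},\mu_i^{\pm1},
 \xi_i^{\pm\ell},\kappa_i^{\pm\ell}\mid1\leqslant i\leqslant N].
\]
Let $\KK_N$ be the fraction field of $\mathcal Z_N$.  Then
$\cD_N=\cT_N^\zeta\otimes_{\mathcal Z_N}\KK_N$ is a central division algebra
of degree $\ell^N$ over $\KK_N$.  Its reduced trace $\Trd$ vanishes on every
non-central monomial.

Let $\cU^\zeta$ be the subalgebra of $\prod_N\cT_N^\zeta$ generated by the
images of $K^{\pm1},E_i,F_i$, and denote the projections again by $\pi_N$.
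Each $X\in S$ has an image in $\cU^\zeta$, which we still call $X$.
Polynomial relations over $\Lambda$ among elements of $S$ remain valid
there.  Let $\langle S\rangle^\zeta$ be the subalgebra generated by these
images.

If $M$ is a standard module with parameters in $\Lambda^\times$, let
$M^\zeta$ be its specialisation.  Then $\cU^\zeta$ acts on
$M^\zeta\otimes\cT_N^\zeta$, since this action is obtained from some
$\pi_{N'+N}$ by assigning values to parameters and passing to a submodule.
Taking $M$ trivial shows that the kernels of the $\pi_N$ on $\cU^\zeta$
decrease with $N$.  By definition their intersection is zero.

\begin{definition}
A subalgebra $\cC\subseteq\Oq$ has \textbf{bounded type} if every finite set
$S\subseteq\cC$ has a coefficient ring with the following property: for
every specialisation of sufficiently large order, $\langle S\rangle^\zeta$
satisfies a polynomial identity.
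\end{definition}

The property persists when the coefficient ring is enlarged.  We write
$\St_n$ for the standard polynomial of degree $n$.  By the
Amitsur--Levitzki theorem, a central simple algebra of degree $D$ satisfies
$\St_{2D}$, and it satisfies no identity of smaller degree.

\begin{proposition}
\label{prop:GK-bounded}
A subalgebra of finite Gelfand--Kirillov dimension has bounded type.
\end{proposition}

\begin{proof}
Ranks of matrices do not increase under specialisation, so
$\langle S\rangle^\zeta$ has finite Gelfand--Kirillov dimension.  Its images
under the $\pi_N$ are domains, each a quotient of the next.  Passing to a
proper quotient of a domain lowers the dimension by at least one
\cite[Proposition~3.15]{KrauseLenagan}.  Hence the kernels stabilise, and
$\langle S\rangle^\zeta$ embeds in some $\cD_N$.
\end{proof}

\begin{proposition}
\label{prop:cent-bounded}
Let $H\in\Oq\setminus\F[W_0]$, and suppose that $f=\init_\omega H$ is
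semistable for some weight $\omega$.  Then $\Cent_{\Oq}(H)$ has bounded
type.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:tau}, $Q=\tau(f^n)$ is non-zero for some $n$.  It
is homogeneous of positive degree $n\deg_\omega H/(\omega_0+\omega_1)$.
Write $Q=\sum c_{k_1,\ldots,k_p}\mathsf M_{k_1,\ldots,k_p}$.  Choose
$N_0\geqslant\deg Q$ such that \eqref{eq:stable} holds for $f^n$ whenever
$N\geqslant N_0$.

Let $S$ be a finite subset of the centraliser.  Take a coefficient ring for
$S\cup\{H\}$ in which the non-zero coefficients of $Q$ are units.  All
exponents of the $\xi_i$ and $\kappa_i$ in $\pi_N(W_0)$ and $\pi_N(W_1)$ lie
in $\{0,\pm1\}$.  So those in $\pi_N(H^n)$ are bounded independently of $N$.
Consider any specialisation whose order $\ell$ exceeds this bound.

Let $P_N$ be the minimal polynomial of $\pi_N(H)\in\cD_N$ over $\KK_N$.  Its
degree divides $\ell^N$; write it as $\ell^{N-r_N}$.  The reduced
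characteristic polynomial of $\pi_N(H)$ is a power of $P_N$.  The
coefficients of $P_N$ lie in $\mathcal Z_N$, which is integrally closed.  By
the choice of $\ell$, the average of the $n$th powers of the roots of $P_N$
is
\begin{equation}
\label{eq:average}
 \ell^{-N}\Trd\pi_N(H^n)=\ct\pi_N(H^n).
\end{equation}

We claim that $r_{N+1}\leqslant r_N$ for $N\geqslant N_0$.  Set
$\mu_{N+1}=\zeta$ and $\xi_{N+1}^\ell=\kappa_{N+1}^\ell=1$, and let $P'$ be
the resulting image of $P_{N+1}$.  The last tensor factor becomes a matrix
algebra, acting on vectors $\mathsf v_h$ with $h\in\Z/\ell\Z$.  The vector
$\mathsf v_0$ spans a trivial submodule.  Hence the reduced characteristic
polynomial of $\pi_N(H)$ divides a power of $P'$, and so $P_N$ divides $P'$.

Suppose that $r_{N+1}>r_N$.  Then $\deg P'\leqslant\deg P_N$, so $P'=P_N$.
By \eqref{eq:average},
\[
 \ct\pi_{N+1}(H^n)\big|_{\mu_{N+1}=\zeta}=\ct\pi_N(H^n).
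\]
Give the $u_i$ degree $\omega_0$ and the $v_i$ degree $\omega_1$, and take
the components of degree $n\deg_\omega H$.  By \eqref{eq:dictionary} and
\eqref{eq:stable},
\begin{equation}
\label{eq:wheel}
 Q(m_1,\ldots,m_{2N},\zeta^2m,m)=Q(m_1,\ldots,m_{2N}),
\end{equation}
where $m=u_{N+1}v_{N+1}$ and the $m_i$ are algebraically independent.  Let
$k$ be the least last index $k_p$ among the non-zero coefficients of $Q$.
The coefficient of $m^k$ on the left of \eqref{eq:wheel} is
\[
 (1+\zeta^{2k})\sum_{k_p=k}c_{k_1,\ldots,k_p}\,
 \mathsf M_{k_1,\ldots,k_{p-1}}(m_1,\ldots,m_{2N}).
\]
It is non-zero, since $\ell$ is odd and $2N\geqslant\deg Q$.  This
contradiction proves the claim.

By the double centraliser theorem, the centraliser of $\pi_N(H)$ in $\cD_N$
has degree $\ell^{r_N}$ over its centre.  It contains
$\pi_N(\langle S\rangle^\zeta)$, and $r_N\leqslant N_0$ for all $N$.
Therefore $\langle S\rangle^\zeta$ satisfies $\St_{2\ell^{N_0}}$.
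\end{proof}

\section{Subalgebras of bounded type}
\label{sec:bounded}

Fix a weight $\omega$, and abbreviate $\init_\omega X$ to $\overline X$.
Let $s$ be an indeterminate.  For a standard module $M$, let $M_s$ be
obtained by replacing its parameters $u_i,v_i$ with
$s^{\omega_0}u_i,s^{\omega_1}v_i$.  Put $X^\circ=s^{-\deg_\omega X}X$.  On
$M_s$, the element $X^\circ$ acts as $\overline X+O(s^{-1})$.

\subsection{Division algebras of prime-power degree}

\begin{lemma}
\label{lem:invertible}
Fix a specialisation and a standard module $M$ with parameters in
$\Lambda^\times$.  If $0\neq c\in\cU^\zeta$, then $c$ acts invertibly on
$M_s^\zeta\otimes\cD_{2N}(s)$ for all large $N$.
\end{lemma}

\begin{proof}
The algebra $\cU^\zeta$ is bigraded by the degrees in the $u_i$ and the
$v_i$.  Choose homogeneous bases $\{\mathsf e_i\}$ and $\{\mathsf f_j\}$ of
its subalgebras generated by $E_0,E_1$ and by $F_0,F_1$.  The commutation
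relations allow us to write
$c=\sum c_{ikj}\,\mathsf e_iK^k\mathsf f_j$.  For large $N$, the finitely
many $\pi_N(\mathsf f_j)$ that occur are linearly independent, and so are
the $\pi_N(\mathsf e_i)$.  By the observation following
\eqref{eq:dictionary}, the same then holds for the $\pi_N(\mathsf e_i)K^k$.

Grade $\cT_{2N}^\zeta=\cT_N^\zeta\otimes\cT_N^\zeta$ by giving $u_i,v_i$
degree $1$ in the first factor and degree $-1$ in the second.  On
$M_s^\zeta\otimes\cT_N^\zeta\otimes\cT_N^\zeta$, the highest components of
$E_i$ and $F_i$ are $K_i\otimes E_i\otimes1$ and $1\otimes1\otimes F_i$.
Both have degree $1$.  Thus the component of $c$ of highest possible degree
is diagonal in a weight basis of $M$.  Its entry at a vector on which $K$
acts by $\zeta^h$ is
\[
 \sum c_{ikj}\,\zeta^{h(d(\mathsf e_i)+k)}\,
 \pi_N(\mathsf e_i)K^k\otimes K^k\pi_N(\mathsf f_j),
\]
summed over the terms for which the total length of $\mathsf e_i$ and
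$\mathsf f_j$ is maximal.  By linear independence, every such entry is
non-zero.  Since $\cT_{2N}^\zeta$ is a domain, $c$ is injective on
$M^\zeta\otimes\cT_{2N}^\zeta[s^{\pm1}]$.  It is therefore invertible over
$\cD_{2N}(s)$.
\end{proof}

\begin{proposition}
\label{prop:nil}
Let $\cC$ have bounded type, and let $X,Y,V\in\cC$ be non-zero with
$Z=[X,Y]\neq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The element $[\overline X,\overline Y]\,\overline V$ is nil.
\item If $\omega$ is positive, then $\overline Z$ is nil.
\end{enumerate}
\end{proposition}

\begin{proof}
Doubling $\omega$, we may assume that $\omega_1\geqslant2$.  Suppose that
the element in question is not nilpotent on a standard module $M$.  Put
$S=\{X,Y,V,Z\}$.  Choose a coefficient ring as in the definition of bounded
type, and enlarge it so that the parameters of $M$ and a non-zero trace of a
power of our element are units.  Take a specialisation of large order
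$\ell>\dim M$.  Then $\langle S\rangle^\zeta$ satisfies a polynomial
identity, and our element is not nilpotent on $M^\zeta$.  We derive a
contradiction in three steps.

\emph{Step 1: the module.}
The $\KK_N$-algebra generated by $\pi_N(S)$ is a division subalgebra of
$\cD_N$.  Its dimension divides $\ell^{2N}$, so its degree is a power of
$\ell$.  These degrees are bounded; let $D$ be the largest.  Then
$\langle S\rangle^\zeta$ satisfies $\St_{2D}$, and $\St_{2D-2}$ takes a
non-zero value $c$ on it.  For $D=1$ we take $c=1$.

By Lemma~\ref{lem:invertible}, we can fix $N$ such that $c$ is invertible on
$M_s^\zeta\otimes\cD_N(s)$.  Twist the action on the second factor by the
automorphism $u_i\mapsto s^{-1}u_i$, $v_i\mapsto sv_i$ of $\cD_N(s)$.  This
preserves the invertibility of $c$.  Put
\[
 \LL=\KK_N((s^{-1})),\qquad \cD=\cD_N((s^{-1})),\qquad
 \mathcal M=M_s^\zeta\otimes\cD.
\]
Thus $\cD$ is a finite-dimensional division algebra over $\LL$.  The algebra
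$\cU^\zeta$ acts linearly on the right $\cD$-space $\mathcal M$, which has
dimension $\dim M$.

By \eqref{eq:embedding} and the coproduct formulae, $W_0^\circ$ and
$W_1^\circ$ act by matrices over $\cD_N[[s^{-1}]]$.  The constant
coefficient of $W_1^\circ$ is $B\otimes1$.  That of $W_0^\circ$ is
$A\otimes1$ if $\omega$ is positive, and is
$A\otimes1+K\otimes K+K^{-1}\otimes K^{-1}$ otherwise.  The twist and the
condition $\omega_1\geqslant2$ remove all other terms.  Let $\cC^\circ$ be
the complex algebra of operators generated by
$X^\circ,Y^\circ,V^\circ,Z^\circ$.  By Lemma~\ref{lem:basis}, taking
constant coefficients gives a homomorphism
\[
 \varepsilon:\cC^\circ\longrightarrow\End(M^\zeta)\otimes\CC[K^{\pm1}].
\]
Setting $K=1$ in the second factor turns $\varepsilon(X^\circ)$ into the
action of $\overline X$ on $M^\zeta$, and likewise for $Y,V,Z$.

\emph{Step 2: the composition factors.}
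Let $\mathcal S$ be a composition factor of the
$(\langle S\rangle^\zeta,\cD)$-bimodule $\mathcal M$.  Let
$\cE\subseteq\End_{\cD}(\mathcal S)$ be the $\LL$-algebra generated by $S$.
The radical of $\cE$ and its central idempotents define sub-bimodules, so
$\cE$ is simple.  It satisfies $\St_{2D}$, and $c$ is non-zero in it.  Hence
it has degree $D$ over its centre $\LL'$.

Write $\cE=\Mat_k(\cE')$ with $\cE'$ a division algebra.  Then $k$ divides
$D$, which is a power of $\ell$.  The diagonal matrix units split
$\mathcal S$ into $k$ non-zero $\cD$-subspaces, so
$k\leqslant\dim M<\ell$.  Therefore $k=1$, and $\cE$ is a division algebra.

\emph{Step 3: the residue algebra.}
The complete discrete valuation of $\LL$ extends uniquely to $\cE$.  The
dimension of the residue division algebra $\widetilde\cE$ over the residue
field $\widetilde\LL'$ divides $[\cE:\LL']=D^2$; see
\cite[Sections~12 and~13]{Reiner}.  Each $g\in\cC^\circ$ has bounded powers,
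so its image lies in the valuation ring of $\cE$.  We obtain a homomorphism
$\varrho:\cC^\circ\to\widetilde\cE$.

If $\varepsilon(g)=0$, then $g^n\to0$, and so $\varrho(g)=0$.  Thus
$\varrho$ factors through the image of $\varepsilon$.  In the other
direction, suppose that $\varrho(g)=0$ for every composition factor.  Then
all eigenvalues of the $\LL$-linear operator $g$ on $\mathcal M$ have
positive valuation, so $\varepsilon(g)$ is nilpotent.

The image of $\varepsilon$ satisfies $\St_{2\dim M}$.  Hence the division
subalgebra of $\widetilde\cE$ generated by $\widetilde\LL'$ and
$\varrho(\cC^\circ)$ has degree at most $\dim M<\ell$.  Its dimension over
$\widetilde\LL'$ divides $D^2$, so its degree is also a power of $\ell$.  It
is therefore commutative, and $\varrho([X^\circ,Y^\circ]V^\circ)=0$.  Thus
$[\overline X,\overline Y]\,\overline V$ is nilpotent on $M^\zeta$.  This is
the required contradiction in case (i).

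In case (ii), $\varepsilon(Z^\circ)$ is a complex matrix.  So
$\varrho(Z^\circ)$ is algebraic over $\CC$, and hence is a scalar
$\lambda\in\CC$.  The reduced trace of $Z^\circ$ in $\cE$ then has residue
$D\lambda$.  This trace is zero because $Z$ is a commutator.  Thus
$\lambda=0$, and $\overline Z$ is nilpotent on $M^\zeta$, again a
contradiction.
\end{proof}

\subsection{Reduced commutators}

For the weight $(0,1)$ we need a substitute for
Proposition~\ref{prop:nil}(ii).

\begin{lemma}
\label{lem:central}
Let $\cC\subseteq\Oq$ be any subalgebra, and let $Z=[X,Y]\neq0$ with
$X,Y\in\cC$.  If $\overline Z$ commutes with $\overline V$ for every
non-zero $V\in\cC$, then $\overline Z$ is nil.
\end{lemma}

\begin{proof}
Let $M$ be a standard module, and consider $M_s$ over
$\overline\F((s^{-1}))$.  By hypothesis,
\[
 \deg_\omega\bigl((\ad Z)^nX\bigr)
 \leqslant\deg_\omega X+n(\deg_\omega Z-1).
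\]
So $(\ad Z^\circ)^nX\to0$ as an operator on $M_s$, and the same holds for
$Y$.

By Hensel's lemma, $M\otimes\overline\F[[s^{-1}]]$ is a direct sum of
$Z^\circ$-stable lattices $M_\lambda$, which reduce to the generalised
eigenspaces of $\overline Z$.  For $\lambda\neq\lambda'$, the operator
$\ad Z^\circ$ is an automorphism of the lattice
$\operatorname{Hom}(M_\lambda,M_{\lambda'})$.  Hence the off-diagonal blocks
of $X$ and $Y$ vanish.  The trace of $Z^\circ$ on each $M_\lambda$ is
therefore zero.  Its residue is $\lambda\operatorname{rank}M_\lambda$, so
$0$ is the only eigenvalue of $\overline Z$.
\end{proof}

\begin{theorem}
\label{thm:bounded}
If $\cC\subseteq\Oq$ has bounded type and $X,Y\in\cC$, then $[X,Y]$ is not
reduced.
\end{theorem}

\begin{proof}
Suppose that $Z=[X,Y]$ is reduced.  Condition (a) of
Definition~\ref{def:reduced} is excluded by Corollary~\ref{cor:not-nil} and
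Proposition~\ref{prop:nil}(ii).  So (b) holds, and we take $\omega=(0,1)$.

By Proposition~\ref{prop:vertex} and Corollary~\ref{cor:not-nil},
$\overline Z$ is not nil.  Lemma~\ref{lem:central} gives $V\in\cC$ with
$[\overline Z,\overline V]\neq0$.  This element is the initial form of
$Z'=[Z,V]$.  Put $r=\deg_*Z'$.  By \eqref{eq:dplus} and (b),
\[
 d_+\bigl(T^n(Z'Z^r)\bigr)\geqslant-r+r=0\qquad(n\in\Z).
\]
Hence $[\overline Z,\overline V]\,\overline Z^{\,r}$ is semistable by
Proposition~\ref{prop:vertex}.  It is not nil by
Corollary~\ref{cor:not-nil}, contrary to Proposition~\ref{prop:nil}(i).
\end{proof}

\section{Centralisers, subalgebras and endomorphisms}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H\in\F[\gamma(W_0)]$, then its centraliser contains
$\gamma(\Cent_{\Oq}(W_0))$, which is not commutative by
Proposition~\ref{prop:W0}.

Let $H$ be non-exceptional, and suppose that $X,Y\in\Cent_{\Oq}(H)$ do not
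commute.  Then
\[
 Z=[HX,Y]=H\,[X,Y]
\]
is a non-zero commutator of elements of the centraliser.  By
Lemma~\ref{lem:commutator} and Proposition~\ref{prop:reduction}, we may
apply an element of $\Gamma$ and assume that $Z$ is reduced.  We show that
$H$ then has a semistable initial form.  Every initial form of $Z$ is the
product of the commuting initial forms of $H$ and $[X,Y]$.  So if it is not
nil, neither is that of $H$.

Suppose that $\init_\omega Z$ is semistable for a positive weight $\omega$.
By Corollary~\ref{cor:not-nil}, $\init_\omega H\in U$ is not nil.  The
differences of its components are therefore neither all positive nor all
negative, so it is semistable.

Otherwise $d_+(T^n(Z))>0$ for all $n$.  By Proposition~\ref{prop:vertex} and
Corollary~\ref{cor:not-nil}, no $\init_*T^n(Z)$ is nil.  Hence no
$\init_*T^n(H)$ is nil.  An element of $\BB$ whose components all have
negative difference is nil, so $d_+(T^n(H))\geqslant0$ for all $n$.  By
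Proposition~\ref{prop:vertex}, $\init_*H$ is semistable.

In both cases $\Cent_{\Oq}(H)$ has bounded type by
Proposition~\ref{prop:cent-bounded}.  This contradicts
Theorem~\ref{thm:bounded}, so the centraliser is commutative.  It contains
every commutative subalgebra containing $H$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $[X,Y]\neq0$.  After applying an element of $\Gamma$, we may again
assume that $[X,Y]$ is reduced.  By Theorem~\ref{thm:bounded}, the
subalgebra generated by $X$ and $Y$ does not have bounded type.  Now apply
Proposition~\ref{prop:GK-bounded}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dixmier}]
Let $\eta$ be an injective endomorphism.  By Proposition~\ref{prop:W0},
$\eta(W_0)$ and $\eta(W_1)$ have non-commutative centralisers, so they are
exceptional.  After composing with an element of $\Gamma$, we have
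\[
 \eta(W_0)=P(W_0),\qquad \eta(W_1)=P'(\gamma(W_0))
\]
for non-constant polynomials $P,P'$ and some $\gamma\in\Gamma$.

By Lemma~\ref{lem:eigen}, there is a homomorphism $\varpi:\Oq\to\cT$ with
$\varpi(W_0)=\kappa+\kappa^{-1}$ and $\varpi(W_1)=\xi+\xi^{-1}$.  The group
$SL_2(\Z)$ acts on $\cT$ by permuting the monomials
$z_{a,b}=q^{ab}\xi^b\kappa^a$.  The same lemma shows that $\varpi$
intertwines $T$ and $\sigma$ with
\[
 \mathsf t=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
 \mathsf s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
In $PSL_2(\Z)$ these matrices generate the theta group.  It consists of the
matrices congruent to $1$ or $\mathsf s$ modulo $2$, and it is the free
product $\langle\mathsf t\rangle*\langle\mathsf s\rangle$.  It therefore
maps onto $\Gamma$.  Let $g$ be a preimage of $\gamma$, with first column
$(a,b)$.  Then $\varpi(\gamma(W_0))=z_{a,b}+z_{-a,-b}$.

If $b=0$, then $g$ is a power of $\mathsf t$ and $\gamma(W_0)=W_0$.  The
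image of $\eta$ would be commutative, so $b\neq0$.  Thus $\varpi\eta(W_1)$
has a non-zero component of degree $j=|b|\deg P'>0$ in $\xi$.  Apply
$\varpi\eta$ to \eqref{eq:DG}, and take the highest power of $\kappa$ in
this component.  We obtain $q^{2j\deg P}\in\{1,q^2,q^{-2}\}$, whence
$\deg P=\deg P'=|b|=1$.  It follows that $a$ is even and that
$g=\mathsf t^n\mathsf s\,\mathsf t^{n'}$ for some $n,n'\in\Z$.  So the image
of $\eta$ contains $W_0=T^n(W_0)$ and $\gamma(W_0)=T^n(W_1)$, which generate
$\Oq$.
\end{proof}

\begin{remark}
\label{rem:algebraic}
The transcendence of $q$ is used in Lemma~\ref{lem:DvdK}, to reduce to
$q=1$, and in Section~\ref{sec:roots}, to reach roots of unity in
characteristic zero.  We expect the results to hold whenever $q$ is not a
root of unity, but the arguments here do not prove this.
\end{remark}

\end{document}
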